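# Helmholtz impedance-to-impedance maps without defect measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafontaine and Spence proved sharp high-frequency bounds on two Helmholtz impedance-to-impedance maps using interior and boundary defect measures. We give a short proof of their theorem, under the same hypotheses, by integrating two ordinary differential equations. It shows more: the maps are asymptotic in operator norm to explicit truncated Fourier multipliers. The same computation applies to their second model, which has a reflecting wall. There we prove their lower bounds for the plus map and its powers, show that their remaining assertions fail as stated, and prove corrected versions.

## 1. Setting and results

### 1.1 The setting of [LS]

Fix $h>0$ and $0<d<L$. In the notation of [LS], $d=\mathsf d_l$ and $L=\mathsf d_l+\mathsf d_r$. Put
$$J=[0,h],\qquad R=(0,L)\times(0,h),\qquad D_x=\frac{\partial_x}{ik},\qquad D_y=\frac{\partial_y}{ik}.$$
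We write $z=(x,y)$ and $\omega=(\xi,\eta)$. Functions on $J$ are extended by zero. Limits are taken as $k\to\infty$, and cutoffs never depend on $k$.

A family $u=u_k$ on an open set is *tempered* if its local $L^2$ norms grow at most polynomially in $k$. Set
$$T_\kappa(\omega)=\int\kappa(z,\omega)\,u(z)\,e^{-ik\omega\cdot z}\,dz .$$
A point lies outside the *wavefront set* $\mathrm{WF}(u)$ if $\sup|T_\kappa|=O(k^{-\infty})$ for all $\kappa\in C_c^\infty$ supported sufficiently near that point. By a partition of unity, this estimate then holds for every $\kappa\in C_c^\infty$ supported off $\mathrm{WF}(u)$.

This is the usual semiclassical wavefront set, used in [LS], written in Fourier form; see [Z, §8.4] and [A]. Indeed, $T_\kappa$ is the scaled Fourier transform of the right quantization of $\kappa$ applied to $u$.

There are two models.

- In **Model 1** the left side is an impedance side, and $R_\epsilon=(0,L+\epsilon)\times(-\epsilon,h+\epsilon)$.
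- In **Model 2** both vertical sides are impedance sides, and $R_\epsilon=(0,L)\times(-\epsilon,h+\epsilon)$.

A family of linear maps $S:L^2(J)\to H^1(R)$ is *admissible* [LS, Definitions 1.4 and 7.1] if, for some $\epsilon,C>0$ and all large $k$, the function $u=Sg$ extends to $R_\epsilon$ with the following properties.

- **(A1)** $(\Delta+k^2)u=0$ in $R_\epsilon$, and $(D_x+1)u=g$ on its left side. In Model 2, also $(D_x-1)u=0$ on its right side.
- **(A2)** The $L^2$ norm of $u$ on $R_\epsilon$, and those of $u$ and $D_xu$ on its impedance sides, are at most $C\|g\|$.
- **(A3)** $u$ is outgoing on the remaining boundary of $R$ and of $R_\epsilon$, that is, off the closed impedance sides. This means that $u$ extends near these points as a tempered solution, and that $\omega\cdot n(z)\ge0$ there whenever $(z,\omega)\in\mathrm{WF}(u)$. Here $n$ is the outward normal.

As in [LS], (A3) applies to every bounded family of data $g=g_k$. The impedance-to-impedance maps on $L^2(J)$ are
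$$\mathcal I^\pm g=(D_x\pm1)u\big|_{\{d\}\times J}.$$

For $\eta=\sin\theta\in(-1,1)$ put
$$a(\eta)=\sqrt{1-\eta^2}=\cos\theta,\qquad t(\eta)=-a'(\eta)=\tan\theta,\qquad \rho(\eta)=\frac{1-a}{1+a}.$$
A function of $\eta$ also denotes the corresponding function of $D_y$, a Fourier multiplier on $L^2(\mathbb R)$. We write $U(\ell)=e^{ik\ell a}$. Finally, let
$$\theta_*=\arctan(h/d),\qquad E=[-\sin\theta_*,\sin\theta_*]=\{|t|\le h/d\}.$$

### 1.2 The main theorem

**Theorem 1.** *Let $S$ be any admissible operator for Model 1, and let $\phi\in C_c^\infty(-1,1)$ equal $1$ near $E$. Then, in operator norm on $L^2(J)$,*
$$\mathcal I^+=1_J\,\phi\,U(d)+o(1),\qquad \mathcal I^-=-1_J\,\rho\,\phi\,U(d)+o(1). \tag{1}$$
*Consequently*
$$\lim_{k\to\infty}\|\mathcal I^+\|=1,\qquad \lim_{k\to\infty}\|\mathcal I^-\|=\frac{1-\cos\theta_*}{1+\cos\theta_*}. \tag{2}$$

Statement (2) contains all four bounds of [LS, Theorem 1.1]. By [GGGLS], such bounds govern the convergence of the overlapping Schwarz method.

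The proof in [LS] is the only earlier one I know. It uses interior defect measures, three boundary measures, and Miller's incoming and outgoing measures [M]. It also uses propagation of singularities, and results of [GLS] on the relation between these measures and on microlocal trace estimates.

What is new is formula (1) and its proof, which occupies Sections 2 and 3 and quotes none of those results. We cut $u$ off in $y$ and split it into a forward and a backward wave. Each solves a first-order ODE in $x$, right up to the boundary. The backward wave tends to zero, and the error made by the cutoff misses $\{d\}\times J$.

Several ingredients have antecedents. The multipliers in (1) appear as a heuristic in [LS, §1.3], and Fourier analysis of Schwarz methods is standard [GZ]. The splitting into one-way waves is classical [EM]. Step 1 below is the geometric observation of [LS, Lemma 4.1]. Lemma 3(a) is the constant-coefficient case of Hörmander's propagation theorem; we prove it directly, in the spirit of the windowed Fourier transform method of [KKI].

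### 1.3 The second model

Fix $\psi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-1,1]$, and let $\Pi_\lambda=1_J(1-\psi(D_y/\lambda))$. For an arbitrary admissible operator in Model 2, Theorems 1.2 and 1.3 of [LS] make two assertions:

1. Each of $\mathcal I^\pm$, and each product of these maps, has $\limsup$ of norm at least $1$.
2. A product of $n$ such maps, composed with $\Pi_\lambda$, tends to zero in norm once $n\,t(\lambda)\,d_{\min}\ge h$. Here $d_{\min}$ is the smaller of the values of $d$ used for the two signs.

To discuss these we use the outgoing condition on all horizontal lines outside $R$:

- **(O)** For bounded data, every point of $\mathrm{WF}(u)$ over $R_\epsilon$ has $\eta\ge0$ if $y>h$, and $\eta\le0$ if $y<0$.

The Appendix shows that the explicit solution on the infinite strip is admissible and satisfies (O). This condition is not assumed in Theorem 1 or in part (a) below.

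**Theorem 2.** *Let $S$ be admissible for Model 2.*

**(a)** *For every $n\ge1$, $\ \liminf\|(\mathcal I^+)^n\|\ge1$.*

*Now suppose also that (O) holds.*

**(b)** *With $\phi$ as in Theorem 1, $\mathcal I^\pm=1_J\phi\, m^\pm+o(1)$ in norm, where*
$$m^+=\frac{U(d)-\rho^2U(2L-d)}{1-\rho^2U(2L)},\qquad m^-=-\rho\,\frac{U(d)-U(2L-d)}{1-\rho^2U(2L)}.$$
*In particular*
$$\limsup\|\mathcal I^+\|\le\frac{1+\cos^2\theta_*}{2\cos\theta_*},\qquad \limsup\|\mathcal I^-\|\le\frac{\sin^2\theta_*}{2\cos\theta_*}.$$

**(c)** *For all sufficiently small $\lambda>0$ and every $n\ge1$, $\ \liminf\|(\mathcal I^+)^n\Pi_\lambda\|>0$.*

**(d)** *Let $A_1,\dots,A_n$ be maps as in (b), of either sign, with the same $h$ and with parameters $d_j<L_j$. Let $\zeta\in C_c^\infty(0,h)$ and $0<\lambda<1$. If $t(\lambda)\sum d_j\ge h$, then*
$$\|A_n\zeta\cdots A_1\zeta\,\Pi_\lambda\|\to0.$$

Part (a) proves assertion 1 for the plus map and its powers. Part (b) disproves it for the minus map: when $h=d$, we get $\limsup\|\mathcal I^-\|\le1/\sqrt8$. Taking $h$ small disproves it for any given product containing a minus map.

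Part (c) disproves assertion 2. Part (d) recovers that assertion, with the same threshold, once the truncations to $J$ are smoothed. The sources of the two discrepancies are identified at the end of Section 4.

## 2. Rays

**Lemma 3.** *Let $u$ be a tempered solution of $(\Delta+k^2)u=0$ in an open set $\Omega$.*

**(a)** *If $(z,\omega)\in\mathrm{WF}(u)$, then $|\omega|=1$. Moreover $(z+\tau\omega,\omega)\in\mathrm{WF}(u)$ whenever the segment from $z$ to $z+\tau\omega$ lies in $\Omega$.*

**(b)** *Let $\{s\}\times I\subset\Omega$, with $I$ a compact interval. Let $\kappa(y,\eta)$ be smooth, bounded with all its derivatives, and supported in $I\times\mathbb R$. Suppose that $(y,\eta)\notin\operatorname{supp}\kappa$ whenever $(s,y,\xi,\eta)\in\mathrm{WF}(u)$. Then, for $j=0,1$ and every $N$,*
$$\int\kappa(y,\eta)\,D_x^ju(s,y)\,e^{-ik\eta y}\,dy=O\big(k^{-N}(1+|\eta|)^{-N}\big).$$

*Proof.* Testing the equation against $\kappa e^{-ik\omega\cdot z}$ gives
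$$k^2(1-|\omega|^2)\,T_\kappa-2ik\,\omega\cdot T_{\nabla\kappa}+T_{\Delta\kappa}=0, \tag{3}$$
where derivatives are in $z$. Solve for $T_\kappa$ and iterate. For $\omega$ at a fixed positive distance from the unit circle, this gives
$$T_\kappa(\omega)=O\big(k^{-N}(1+|\omega|)^{-N}\big). \tag{4}$$
Here $\kappa$ need only have bounded $z$-derivatives and $z$-support in a fixed compact set. In particular, $|\omega|=1$ on $\mathrm{WF}(u)$.

Put $\kappa_\tau(z,\omega)=\kappa(z-\tau\omega,\omega)$. By (3),
$$\partial_\tau T_{\kappa_\tau}=\frac{ik}{2}(1-|\omega|^2)\,T_{\kappa_\tau}+\frac{i}{2k}\,T_{(\Delta\kappa)_\tau}.$$
Suppose the supports stay in $\Omega$ for $\tau$ between $0$ and $\tau_0$. Let $M(\kappa)$ be the supremum of $|T_{\kappa_\tau}(\omega)|$ over these $\tau$ and all $\omega$. The first coefficient above is purely imaginary, so
$$M(\kappa)\le\sup|T_\kappa|+\frac{|\tau_0|}{2k}\,M(\Delta\kappa).$$
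If $\kappa$ is supported off $\mathrm{WF}(u)$, so is every $\Delta^j\kappa$, and iteration gives $M(\kappa)=O(k^{-\infty})$. Thus the complement of $\mathrm{WF}(u)$ is invariant in both directions, which proves (a).

For (b), note that $\mathrm{WF}(u)$ is compact over compact sets. So there is a cutoff $\beta(x)$, equal to $1$ near $s$, such that $\beta\kappa$ is supported over $\Omega$ and off $\mathrm{WF}(u)$. Then $T_{\beta\kappa}$ satisfies (4) for all $\omega$. By Fourier inversion in $x$, the integral in (b) equals
$$\frac{k}{2\pi}\int\xi^je^{iks\xi}\,T_{\beta\kappa}(\xi,\eta)\,d\xi.\qquad\square$$

We call the oriented segments in (a) the *rays* of $u$.

## 3. Proof of Theorem 1

It suffices to check (1) on an arbitrary family $g=g_k$ with $\|g\|\le1$. Fix one, and let $u=Sg$.

### Step 1. The directions of the rays

Condition (A3) and Lemma 3(a) give two facts.

**(R1)** *Every ray in $R_\epsilon$ has $\xi>0$.* Otherwise, followed backwards, it meets the outgoing boundary of $R_\epsilon$ at a point where $\omega\cdot n<0$.

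**(R2)** *A ray that reaches $\{d\}\times J$ has $y\in J$ at all earlier times.* Otherwise it enters $\overline R$ through the top or bottom side, with $\omega\cdot n<0$.

So a ray that reaches $\{d\}\times J$ starts on $\{0\}\times J$, and hence has $\eta\in E$.

Choose $\chi\in C_c^\infty(-\epsilon,h+\epsilon)$ equal to $1$ near $J$. By compactness, we may take its support so close to $J$ that every ray meeting $\{d\}\times\operatorname{supp}\chi$ has $\eta\notin\operatorname{supp}(1-\phi)$. Put $w=\chi(y)u$. Lemma 3(b), with $\kappa=\chi(y)(1-\phi(\eta))$, and Plancherel's theorem give
$$\mathcal I^\pm g=1_J\,\phi\,(D_x\pm1)w\big|_{x=d}+o(1). \tag{5}$$

### Step 2. Two ordinary differential equations

Define the forward and backward waves, functions of $x$ with values in $L^2(\mathbb R)$, by
$$F=\frac{1+a}{2a}\,\phi\,(a+D_x)w,\qquad B=\frac{1+a}{2a}\,\phi\,(a-D_x)w.$$
Then
$$\phi\,(D_x+1)w=F+\rho B,\qquad \phi\,(D_x-1)w=-\rho F-B. \tag{6}$$
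The Helmholtz equation gives
$$ik\,(D_x^2+D_y^2-1)w=2D_y(\chi'u)+ik^{-1}\chi''u.$$
Hence $F'=ikaF+f$ and $B'=-ikaB-f$, where
$$f=(1+a)\,t\,\phi\,(\chi'u)+O(k^{-1})\quad\text{in }L^2((0,L)\times\mathbb R).$$
By (A2), $f$ is bounded in this space. Equivalently,
$$\big(U(-x)F\big)'=U(-x)f,\qquad \big(U(x)B\big)'=-U(x)f. \tag{7}$$
All these functions have frequencies in $\operatorname{supp}\phi$, where $U$ is unitary. By (7), $F$ and $B$ are continuous on $[0,L]$. Since $\chi g=g$, the boundary condition reads
$$F(0)+\rho B(0)=\phi g. \tag{8}$$

### Step 3. The backward wave tends to zero

Let $x_0\in\{0,d\}$ and let $\delta>0$ be small. Take $0\le\beta\in C_c^\infty(x_0,x_0+\delta)$ with $\int\beta=1$, and set
$$V=\int\beta(x)\,U(x)B(x)\,dx.$$
By (7) and Cauchy–Schwarz, $\|U(x_0)B(x_0)-V\|\le C\sqrt\delta$. One integration by parts in $x$ gives
$$\int V(y)e^{-ik\eta y}\,dy=(1+a)\,\phi\,\Big(T_{\beta\chi}(-a,\eta)+\frac1{2ika}\,T_{\beta'\chi}(-a,\eta)\Big).$$
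The directions $(-a,\eta)$ with $\eta\in\operatorname{supp}\phi$ form a compact subset of $\{\xi<0\}$. So (R1) gives $V\to0$. Since $\delta$ is arbitrary,
$$B(0)\to0,\qquad B(d)\to0. \tag{9}$$

### Step 4. The cutoff error misses $J$

**Lemma 4.** *Let $c\in C^\infty(-1,1)$, and let $\ell$ be a continuous real function on an interval $I\subset(0,L)$. Suppose that $y+\ell(s)t(\eta)\notin J$ for all $(s,y,\xi,\eta)\in\mathrm{WF}(u)$ with $s\in I$, $y\in\operatorname{supp}\chi'$ and $\eta\in\operatorname{supp}\phi$. Then*
$$1_J\int_Ic\,U(\ell(s))f(s)\,ds\to0\quad\text{in }L^2.$$

*Proof.* Put $c_1=c(1+a)t\phi$ and
$$N_k(s)=\big\|c_1U(\ell(s))\big(\chi'u(s,\cdot)\big)\big\|_{L^2(J)}.$$
We must show that $\int_IN_k\to0$. By (A2), the $N_k$ are bounded in $L^2(I)$, hence uniformly integrable. So it suffices to show that $N_k(s)\to0$ for each fixed $s$.

The value at $y_1\in J$ of the function inside the norm is
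$$\frac k{2\pi}\iint e^{ik(\ell a(\eta)+(y_1-y)\eta)}\,c_1(\eta)\,\chi'(y)\,u(s,y)\,dy\,d\eta .$$
For fixed $s$, the numbers $y+\ell t(\eta)$ in the hypothesis form a compact set disjoint from $J$. Take $\gamma\in C_c^\infty(\mathbb R)$ supported off that set and equal to $1$ near $J$. Split the integral using the factors $\gamma(y+\ell t(\eta))$ and $1-\gamma(y+\ell t(\eta))$.

In the first part, the $y$-integral is $O(k^{-\infty})$ by Lemma 3(b). In the second, the $\eta$-derivative of the phase is $y_1-y-\ell t(\eta)$, which is bounded away from zero. So the $\eta$-integral is uniformly $O(k^{-\infty})$ by integration by parts, while $\chi'u(s,\cdot)$ is polynomially bounded by interior regularity. $\square$

By (R1) and (R2), the lemma applies with $I=(0,d)$ and $\ell(s)=d-s$. Thus (7), (8) and (9) give
$$1_JF(d)=1_JU(d)F(0)+1_J\int_0^dU(d-s)f(s)\,ds=1_J\,\phi\,U(d)g+o(1).$$
Together with (5), (6) and (9), this proves (1).

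### Step 5. The norms

Take $0\le\phi\le1$ supported arbitrarily close to $E$. Then (1) and Plancherel's theorem give the upper bounds in (2), because $\max_E\rho=\rho(\sin\theta_*)$.

For the lower bounds, fix $\eta_0$ with $0\le t(\eta_0)<h/d$. Choose a unit vector $b\in L^2(J)$ whose translate $b(\cdot-d\,t(\eta_0))$ is also supported in $J$, and let $g=e^{ik\eta_0y}b$. For each real $\sigma$,
$$k\big(a(\eta_0+\sigma/k)-a(\eta_0)\big)\to-t(\eta_0)\sigma .$$
So dominated convergence on the Fourier side gives, for any $c\in C_c(-1,1)$,
$$e^{-ik(\eta_0y+d\,a(\eta_0))}\,c\,U(d)g\ \longrightarrow\ c(\eta_0)\,b(\cdot-d\,t(\eta_0))\quad\text{in }L^2 .$$
By (1), $\|\mathcal I^+g\|\to1$ and $\|\mathcal I^-g\|\to\rho(\eta_0)$. Letting $\eta_0\uparrow\sin\theta_*$ completes the proof of Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

In Model 2, (R2) still holds. A ray that reaches $\{d\}\times J$ therefore starts on one of the two walls and has $|t|\le h/\min(d,L-d)$. For now, take $\phi$ equal to $1$ near this set of frequencies. Then (5)–(8) and Lemma 4 hold unchanged.

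By (A2) and (7), $F(d)$ and $B(d)$ are bounded for every bounded family of data. Hence $\|\mathcal I^\pm\|=O(1)$.

We also use one kernel estimate. For $c\in C_c^\infty(-1,1)$, the operator $c\,U(\ell)$ is convolution with
$$K(y)=\frac k{2\pi}\int c(\eta)\,e^{ik(\ell a(\eta)+y\eta)}\,d\eta.$$
Integration by parts shows that, for every $N$,
$$K(y)=O\big(k^{-N}(1+|y|)^{-N}\big)\quad\text{outside any neighbourhood of }\ \ell\,t(\operatorname{supp}c). \tag{10}$$

### Proof of (a)

Take a real $b\in C_c^\infty(0,h)$ with $\|b\|=1$. The equation gives
$$\frac{d}{dx}\Big(e^{-ikx}\int b\,(D_x+1)u\,dy\Big)=\frac ik\,e^{-ikx}\int b''u\,dy.$$
Integrating over $(0,d)$ and using (A2), we get
$$\langle\mathcal I^+g,b\rangle=e^{ikd}\langle g,b\rangle+O(\|g\|/k).$$
Since $\|\mathcal I^+\|=O(1)$, iteration gives $|\langle(\mathcal I^+)^nb,b\rangle|\to1$.

### Proof of (b)

Write $\equiv$ for equality modulo sums of terms $\int_Ic\,U(\ell(s))f(s)\,ds$ with $\ell\ge0$. This relation is preserved by $\rho$, and by $U(\ell)$ for $\ell\ge0$. By (O) and Lemma 4, each such term tends to zero in $L^2(J)$.

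Equations (7) and the two boundary conditions give
$$F(x)\equiv U(x)F(0),\qquad B(x)\equiv U(L-x)B(L),$$
$$F(0)+\rho B(0)=\phi g,\qquad B(L)=-\rho F(L).$$
Hence $(1-\rho^2U(2L))F(0)\equiv\phi g$, and therefore
$$F(0)\equiv\sum_{j\ge0}\rho^{2j}U(2jL)\,\phi g,\qquad F(d)\equiv U(d)F(0),\qquad B(d)\equiv-\rho\,U(2L-d)F(0).$$
Since $\max_{\operatorname{supp}\phi}\rho<1$, this series and the resulting series of error terms converge uniformly in $k$. Now (5) and (6) give $\mathcal I^\pm=1_J\phi m^\pm+o(1)$.

Expanding the denominators, we have
$$\phi m^\pm=\sum_{j\ge0}c_jU(\ell_j),\qquad \sum_j\sup|c_j|<\infty,\qquad \ell_0=d,\quad \ell_j>d\ \ (j\ge1), \tag{11}$$
where each $c_j$ is $\pm\phi$ times a power of $\rho$. By (10), frequencies off $E$ contribute $o(1)$ as an operator on $L^2(J)$, since $|\ell_jt|>h$ there. So $\phi$ may be replaced by any cutoff equal to $1$ near $E$.

The norm bounds follow from Plancherel's theorem and
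$$|m^+|\le\frac{1+\rho^2}{1-\rho^2}=\frac{1+a^2}{2a},\qquad |m^-|\le\frac{2\rho}{1-\rho^2}=\frac{1-a^2}{2a}.$$

### Proof of (c)

We focus a wave on the endpoint $(d,0)$. Truncation to $J$ then creates nearly horizontal waves, which stay in $J$ for $n$ steps.

For $c\in C_c^\infty(\mathbb R)$ put
$$\check c(y)=(2\pi)^{-1/2}\int c(\eta)e^{i\eta y}\,d\eta,\qquad e_c(y)=k^{1/2}\check c(ky).$$
Then $\|e_c\|=\|c\|$. If $\operatorname{supp}c\subset(-1,1)$, then by (10) the function $U(\ell)e_c$ tends to zero in $L^2$ outside any neighbourhood of $\ell\,t(\operatorname{supp}c)$.

Fix a nonzero $c\ge0$ supported in $(-\sin\theta_*,0)$, and let $g=1_JU(-d)e_c$. Since $-d\,t(\operatorname{supp}c)\subset(0,h)$, we have $g=U(-d)e_c+o(1)$. Hence $\Pi_\lambda g=g+o(1)$ for all small $\lambda$. The terms of (11) with $j\ge1$ carry $g$ into $y<0$, so
$$\mathcal I^+\Pi_\lambda g=1_Je_c+o(1).$$

Next fix a nonzero $b\ge0$ in $C_c^\infty(1,2)$. For small $\tau>0$ put
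$$b_\tau(\eta)=\tau^{-1/2}b(\eta/\tau),\qquad v_j=1_JU(jd)e_{b_\tau}.$$
If $nd\,t(2\tau)<h$, then $v_j=U(jd)e_{b_\tau}+o(1)$ for $1\le j\le n$. On $\operatorname{supp}b_\tau$ we have $m^+-U(d)=O(\rho^2)=O(\tau^4)$. Thus (b) gives
$$(\mathcal I^+)^*v_j=v_{j-1}+O(\tau^4)+o(1),\qquad 1\le j\le n,$$
where $o(1)$ refers to $k\to\infty$ with $\tau$ fixed. It follows that
$$\begin{aligned}\langle(\mathcal I^+)^n\Pi_\lambda g,\,v_{n-1}\rangle&=\langle1_Je_c,e_{b_\tau}\rangle+O_n(\tau^4)+o(1)\\&=\tau^{1/2}\int_0^\infty\check c(y)\,\overline{\check b(\tau y)}\,dy+O_n(\tau^4)+o(1).\end{aligned}$$
As $\tau\to0$, the last integral tends to
$$\check b(0)\int_0^\infty\check c(y)\,dy=\frac{i\,\check b(0)}{\sqrt{2\pi}}\int\frac{c(\eta)}{\eta}\,d\eta\ne0 .$$
For a sufficiently small fixed $\tau$, the pairing therefore stays away from zero as $k\to\infty$. Since $g$ and $v_{n-1}$ are bounded, (c) follows.

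### Proof of (d)

Put $p(\eta)=1-\psi(\eta/\lambda)$. By (b) and (11), it suffices to treat products
$$1_J\,c_nU(\ell_n)\,\zeta\cdots c_1U(\ell_1)\,\zeta\,p,\qquad c_j\in C_c^\infty(-1,1),\quad\ell_j\ge d_j .$$
For $c\in C_c^\infty(\mathbb R)$, the commutator $[\zeta,c(D_y)]$ has kernel bounded by $Ck|y-y'|\,|\check c(k(y-y'))|$. Its norm is therefore $O(1/k)$.

So we may absorb $p$ into $c_1$, which then vanishes on $[-\lambda,\lambda]$. By uniform approximation, linearity and symmetry, we may assume that $c_1\in C_c^\infty(\lambda,1)$. Choose $c\in C_c^\infty(\lambda,1)$ equal to $1$ on $\operatorname{supp}c_1$. Write $c_1=c^{n-1}c_1$ and commute one factor $c$ to each of $c_2,\dots,c_n$.

Now $t\ge t(\lambda)+2\delta$ on the support of every $c_j$, for some $\delta>0$. By (10), up to $o(1)$ in norm, the $j$th factor maps functions supported in $[y_0,\infty)$ to functions supported in $[y_0+d_j(t(\lambda)+\delta),\infty)$. Starting from $y_0=0$, after $n$ factors the support lies above $h$. $\blacksquare$

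### The two discrepancies with [LS]

First, the proof of [LS, Proposition 6.3] uses the condition $(D_x-1)\tilde u=0$ at $x=L$ for $\tilde u=(D_x+1)u$. In fact $(D_x-1)\tilde u=-D_y^2u$. By (6), the amplitude of $\tilde u$ is multiplied on reflection at $x=L$ by $-\rho^2$, rather than $-\rho$. The reflected contribution to $\mathcal I^-$ thus has size $\rho$, rather than $1$.

Second, the proof of [LS, Theorem 1.3(2)] treats the defect measure of a trace restricted to $J$ as the restriction of its defect measure. This fails when mass concentrates at an endpoint on the scale $1/k$, as it does for $1_Je_c$.

## Appendix. An admissible operator satisfying (O)

This construction shows that the counterexamples are not vacuous. It is not used in the proof of Theorem 1.

For complex $\eta$ in $Q=\{\operatorname{Re}\eta\,\operatorname{Im}\eta\le0\}$, choose $a=\sqrt{1-\eta^2}$ with $\operatorname{Re}a,\operatorname{Im}a\ge0$. For Model 2 set
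$$\mu(x,\eta)=\frac{e^{ikax}-\rho\,e^{ika(2L-x)}}{(1+a)(1-\rho^2e^{2ikaL})},\qquad u(x,y)=\frac k{2\pi}\int_{\mathbb R}e^{ik\eta y}\mu(x,\eta)\,\hat g(\eta)\,d\eta,$$
where $\hat g(\eta)=\int_0^he^{-ik\eta y}g\,dy$. The denominator vanishes only at $a=0$, where its simple zero cancels. So $\mu$ is continuous on $Q$ and holomorphic in its interior. It solves
$$\mu''+k^2a^2\mu=0,\qquad (D_x+1)\mu(0)=1,\qquad (D_x-1)\mu(L)=0.$$
For fixed $k$ and large real $\eta$, we have $|\eta\mu|+|\mu'|=O(e^{-k|\eta|x/2})$. Hence $u\in H^1((0,L)\times\mathbb R)$, and (A1) holds.

**Bounds.** Multiply the ODE by $\bar\mu$, integrate, and take imaginary parts:
$$|\mu(0)|^2+|\mu(L)|^2+2k\,|\operatorname{Re}\eta\,\operatorname{Im}\eta|\ \|\mu\|^2_{L^2(0,L)}=\operatorname{Re}\mu(0).$$
Thus $|\mu(0)|,|\mu(L)|\le1$. With the boundary conditions, this gives the trace bounds in (A2).

The identity also bounds $\|\mu\|_{L^2(0,L)}$ uniformly when $|\operatorname{Re}\eta|\ge\frac12$ and $|\operatorname{Im}\eta|\ge1/k$. When $|\operatorname{Re}\eta|\le\frac12$ and $|\operatorname{Im}\eta|\le1$, such a bound follows from the formula for $\mu$, since $|\rho|$ stays below a constant less than $1$.

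Let $1/k\le\alpha\le1$. By Cauchy's theorem we may replace $\mathbb R$ by the three pieces
$$(-\infty,0]+i\alpha,\qquad\text{the segment from }i\alpha\text{ to }-i/k,\qquad[0,\infty)-i/k.$$
Write $u=u_-+u_0+u_+$ accordingly. On this contour $\|\mu\|_{L^2(0,L)}\le C$. Plancherel's theorem gives, with norms on the strip,
$$\|e^{-y}u_+\|\le C\|g\|,\qquad\|e^{k\alpha y}u_-\|\le Ce^{k\alpha h}\|g\|.$$
Take $\alpha=1/k$. The segment then has length $2/k$, so $\|u_0(\cdot,y)\|\le C\|g\|$ for bounded $y$. This proves (A2) for every $\epsilon$.

**Outgoingness.** Take $\alpha=1$, bounded data, and $y$ in a bounded subset of $[h+\delta,\infty)$. Then:

- $u_-=O(e^{-k\delta})$ in $L^2$.
- $e^{-y}u_+$ has only frequencies $\eta\ge0$.
- For every $N$, $\ \|\partial_y^Nu_0(\cdot,y)\|\le Ck\int_{-1/k}^1|k\tau|^Ne^{-k\tau\delta}\,d\tau\le C_N$.

Hence $T_\kappa=O(k^{-\infty})$ for $\kappa\in C_c^\infty$ supported in $\{0<x<L,\ y>h,\ \eta<0\}$. For $u_+$ this follows from Parseval's identity, and for $u_0$ from integration by parts in $y$. The region $y<0$ is symmetric. This proves (O) on the whole strip, and (A3) follows by Lemma 3(a).

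**Model 1.** Take $\mu=e^{ikax}/(1+a)$. Then $|\mu|\le1$ for all $x\ge0$, so the same argument applies on any bounded $x$-interval. Since $\operatorname{Re}a\ge0$, integration by parts in $x$ also shows that $\xi\ge0$ on $\mathrm{WF}(u)$. So an admissible operator exists for Model 1 as well.

## References

- **[A]** I. Alexandrova, *Semi-classical wavefront set and Fourier integral operators*, Canad. J. Math. 60 (2008), 241–263.
- **[EM]** B. Engquist and A. Majda, *Absorbing boundary conditions for the numerical simulation of waves*, Math. Comp. 31 (1977), 629–651.
- **[GGGLS]** S. Gong, M. J. Gander, I. G. Graham, D. Lafontaine and E. A. Spence, *Convergence of parallel overlapping domain decomposition methods for the Helmholtz equation*, Numer. Math. 152 (2022), 259–306.
- **[GLS]** J. Galkowski, D. Lafontaine and E. A. Spence, *Local absorbing boundary conditions on fixed domains give order-one errors for high-frequency waves*, arXiv:2101.02154.
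- **[GZ]** M. J. Gander and H. Zhang, *Schwarz methods by domain truncation*, Acta Numer. 31 (2022), 1–134.
- **[KKI]** K. Kato, M. Kobayashi and S. Ito, *Representation of Schrödinger operator of a free particle via short-time Fourier transform and its applications*, Tohoku Math. J. 64 (2012), 223–231.
- **[LS]** D. Lafontaine and E. A. Spence, *Sharp bounds on Helmholtz impedance-to-impedance maps and application to overlapping domain decomposition*, Pure Appl. Anal. 5 (2023), 927–972. Statements and numbering refer to arXiv:2211.14659.
- **[M]** L. Miller, *Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary*, J. Math. Pures Appl. 79 (2000), 227–269.
- **[Z]** M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
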